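\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\bi}{\operatorname{bi}}

\title{\LARGE\bf On the Cluster Split Thickness of Graphs:\\
Recognizing Line Graphs of 3-Uniform Hypergraphs is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cluster split thickness of a graph is the least~$k$ for which replacing
every vertex by at most~$k$ copies can turn the graph into a disjoint union of
cliques. It is at most~$k$ exactly when the graph is the line graph of a
$k$-uniform hypergraph, with repeated hyperedges allowed. Recognizing these
line graphs is easy for $k\le 2$ and has been known since 1981 to be
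NP-complete for $k\ge4$. The case $k=3$ has remained open.

We prove that this case is NP-complete, even for co-bipartite graphs, and even
for graphs of maximum degree~16. The proof passes through splitting into
complete bipartite graphs, which we show to be NP-complete for every fixed
$k\ge2$. For $k=2$ that problem is hard on planar bipartite graphs of maximum
degree~4, and solvable in linear time on bipartite graphs of maximum degree~3.
\end{abstract}

\section{Introduction}

One way to simplify a graph without losing any of its edges is to split its
vertices. A \emph{$k$-split} of a graph~$G$ replaces every vertex by at
most~$k$ copies, and every edge~$uv$ by one or more edges between copies
of~$u$ and copies of~$v$. For a graph class~$\mathcal G$, Eppstein et
al.~\cite{split} call the least~$k$ for which some $k$-split of~$G$ belongs
to~$\mathcal G$ the \emph{$\mathcal G$ split thickness} of~$G$, and they study
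it for the class of planar graphs. We consider two other classes. The
\emph{cluster split thickness} $\cl(G)$ belongs to the class of disjoint
unions of cliques. The \emph{bicluster split thickness} $\bi(G)$ belongs to
the class of disjoint unions of \emph{bicliques}, that is, complete bipartite
graphs.

Both parameters describe how a network arises from overlapping groups.
Suppose that each person sits on at most~$k$ committees, and that two people
are adjacent when they share a committee. The graphs obtained in this way are
those with $\cl(G)\le k$. In the language of hypergraphs, the committees are
points, each person is a hyperedge, and $G$ is the \emph{line graph} of the
hypergraph. We write $L_k$ for the class of line graphs of $k$-uniform
hypergraphs, where hyperedges may be repeated. Thus $L_2$ consists of the line
graphs of multigraphs. The question addressed here is whether the next class,
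$L_3$, can be recognized efficiently.

\subsection{Related Work}

Krausz~\cite{krausz} characterized line graphs by partitions of their edges
into cliques. The corresponding description of~$L_k$ by clique covers appears
in Berge's book~\cite{berge}, and for this reason $\cl(G)$ is also called the
\emph{local clique cover number}. The class~$L_2$ has a finite list of
forbidden induced subgraphs~\cite{bermond}. Lov\'asz~\cite{lovasz} asked for a
characterization of~$L_3$; see~\cite{skums,javadi} for later structural work.

The closest earlier result is due to Poljak, R\"odl and
Turz\'ik~\cite{prt}, who proved in 1981 that recognizing~$L_k$ is NP-complete
for every fixed $k\ge4$. For $k=3$ they proved hardness under the additional
requirement that the triples be distinct. Hlin\v{e}n\'y and
Kratochv\'il~\cite{hk} proved hardness for $k=3$ under the stronger
requirement that two triples share at most one point. Neither result decides
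the complexity of~$L_3$ itself, and $k=3$ is still the missing value in the
recent overview of Goetze and Schwebler~\cite{gs}.

The parameter $\bi(G)$ is the \emph{bipartite degree} of Fishburn and
Hammer~\cite{fh}. They showed that the graphs with $\bi(G)\le2$ have infinitely
many minimal forbidden induced subgraphs, and they asked about the complexity
of the parameter. Goetze and Schwebler~\cite{gs} proved that deciding
$\bi(G)\le k$ is NP-complete when $k$ is part of the input, and left open
whether this holds for any fixed~$k$. Both parameters are instances of the
local and folded covering numbers of Knauer and Ueckerdt~\cite{ku}.

Our method comes from the hardness proof for planar split thickness
in~\cite{split}. There, a gadget with a tight edge count uses up the copies of
a vertex, so that the other edges at that vertex must stay together. The ways
of splitting a vertex of degree three then transmit truth values. We use the
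same principle with cliques and bicliques in place of planar pieces. We also
borrow three standard devices: the view of star covers as
orientations~\cite{ku}, the passage from biclique covers to clique covers by
completing the sides of a bipartite graph~\cite{orlin}, and the two
alternating ways of covering a triangulated patch by triangles~\cite{holyer}.

\subsection{Our Contribution}

We prove that recognizing~$L_3$ is NP-complete, which completes the
classification of the classes~$L_k$. The problem remains hard for co-bipartite
graphs (Theorem~\ref{thm:cluster}) and for graphs of maximum degree~16
(Theorem~\ref{thm:degree}). In particular, $L_3$ has no good characterization
unless $\mathrm{NP}=\mathrm{coNP}$. We also prove that deciding $\bi(G)\le k$
is NP-complete for every fixed $k\ge2$ (Theorem~\ref{thm:bicluster}). For
$k=2$ and bipartite inputs, we determine the exact maximum degree at which the
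problem becomes hard (Theorems~\ref{thm:bicluster} and~\ref{thm:cubic}).

Section~\ref{sec:classes} translates splits into covers and shows how to use
up copies of a vertex. Section~\ref{sec:np} contains the hardness proofs,
Section~\ref{sec:cubic} treats graphs of maximum degree three, and
Section~\ref{sec:con} lists some remaining questions. All graphs are finite
and simple, and isolated vertices are ignored.

\section{Split Thickness of Special Graph Classes}
\label{sec:classes}

This section collects the tools for the reductions. We begin with arbitrary
graphs, and then turn to bipartite graphs and their co-bipartite completions.

\subsection{General Graphs}

A \emph{$k$-cover} of~$G$ is a family of subgraphs that together contain every
edge of~$G$, such that each vertex lies in at most~$k$ members of the family.
We write $A\times B$ for the biclique with nonempty sides $A$ and~$B$. The
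following reformulation is well known.

\begin{lemma}\label{lem:cover}
We have $\bi(G)\le k$ if and only if $G$ has a $k$-cover by bicliques. We have
$\cl(G)\le k$ if and only if $G$ has a $k$-cover by cliques, and this holds if
and only if $G\in L_k$.
\end{lemma}
\begin{proof}
Copies of the same vertex are never adjacent. Hence each clique or biclique
component of a $k$-split projects to a clique or biclique of~$G$, and these
projections form a $k$-cover. Conversely, the disjoint union of the members of
a $k$-cover is a $k$-split.

Given a $k$-cover by cliques, assign to each vertex the set of cliques
containing it, padded to size~$k$ with private points. Two of these sets
intersect exactly when their vertices are adjacent. Conversely, given a
$k$-uniform hypergraph, the hyperedges through each point form a clique of its
line graph, and these cliques form a $k$-cover.
\end{proof}

A $k$-cover has at most $k|V(G)|$ members, so all decision problems in this
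paper belong to NP.

\subsection{Bipartite Graphs}

Fix a cover of a bipartite graph by bicliques. We say that an edge~$e$
\emph{loads} its endpoint~$v$ if some biclique of the cover contains~$e$ and no
other edge at~$v$. In terms of splits, $e$ uses up a whole copy of~$v$.

\begin{lemma}\label{lem:load}
Every $k$-cover of a bipartite graph by bicliques has the following
properties.
\begin{enumerate}
\item[(a)] An edge that lies on no $4$-cycle loads at least one of its
endpoints.
\item[(b)] A vertex of degree greater than~$k$ is loaded by at most $k-1$
edges.
\item[(c)] If $k=2$ and $e$ loads~$v$, then all other edges at~$v$ lie in a
single biclique of the cover.
\end{enumerate}
\end{lemma}
\begin{proof}
If a biclique contains~$uv$, another edge at~$u$, and another edge at~$v$,
then it contains a $4$-cycle through~$uv$. This gives~(a). Each edge that
loads~$v$ takes up one of the at most~$k$ bicliques at~$v$, and that biclique
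covers no other edge at~$v$. This gives~(b) and~(c).
\end{proof}

We next build a gadget whose edge count forces it to take one copy from any
vertex to which it is attached. It plays the part that $K_{12}$ plays
in~\cite{split}.

\begin{lemma}\label{lem:anchor}
Fix $k\ge3$. From a bipartite graph~$H$ one can construct in linear time a
bipartite graph~$H_k$ such that $\bi(H_k)\le k$ if and only if $\bi(H)\le2$.
\end{lemma}
\begin{proof}
Let $d=2k-2$ and $N=2^{d+1}$. Let $A$ have vertices $x_i,y_i$ for
$i\in\mathbb Z_N$, and edges $x_iy_{i+2^j}$ for $0\le j<d$. This graph is
bipartite and $d$-regular. It has no $4$-cycle, because a sum $2^j+2^{j'}$ is
less than~$N$ and determines the multiset $\{j,j'\}$. An \emph{anchor} is a
copy of~$A$ with one new leaf attached to each vertex. To obtain~$H_k$, take
$k-2$ new anchors for each vertex~$v$ of~$H$, and identify one leaf of each of
them with~$v$.

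Consider a $k$-cover of~$H_k$ and one of its anchors. No edge of the anchor
lies on a $4$-cycle. Each of the $(k-1)|V(A)|$ edges of~$A$ therefore loads a
vertex of~$A$. These vertices have degree $2k-1>k$, so each is loaded by at
most $k-1$ edges. Since the count is tight, no vertex of~$A$ is loaded by an
edge outside~$A$. In particular, the edge from the anchor to~$v$ loads~$v$.
Thus $k-2$ of the bicliques at~$v$ contain no edge of~$H$ at~$v$, and
restricting the cover to~$H$ gives a $2$-cover.

Conversely, take a $2$-cover of~$H$. Orient each copy of~$A$ along Euler
tours, so that every indegree is $k-1$. For each vertex of~$A$, add the star
formed by its outgoing edges and its pendant edge. The result is a $k$-cover
of~$H_k$.
\end{proof}

\subsection{Co-bipartite Graphs}

For cliques, a single new vertex can take one copy from every vertex of a
large set.

\begin{lemma}\label{lem:restrict}
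Let $X$ and~$Y$ be disjoint cliques of a graph~$G$, and let
$x^*,y^*\notin X\cup Y$ be vertices with $N(x^*)=X$ and $N(y^*)=Y$. Given a
$(k+1)$-cover of~$G$ by cliques, form the biclique $(C\cap X)\times(C\cap Y)$
for each member~$C$ that meets both $X$ and~$Y$. These bicliques are a
$k$-cover of the bipartite graph formed by the edges between $X$ and~$Y$.
\end{lemma}
\begin{proof}
Every edge between $X$ and~$Y$ is covered. Each vertex of~$X$ lies in a member
containing~$x^*$, and that member misses~$Y$. Hence the vertex lies in at
most~$k$ of the bicliques. The same argument applies to~$Y$.
\end{proof}

Let $H$ be a bipartite graph with sides $X$ and~$Y$. Let $\widehat H$ be
obtained by adding two vertices $x^*,y^*$ and making both $X\cup\{x^*\}$ and
$Y\cup\{y^*\}$ into cliques. This graph is co-bipartite.

\begin{corollary}\label{cor:hat}
If $H$ is a bipartite graph with at least one edge, then
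$\cl(\widehat H)=\bi(H)+1$.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:restrict} gives $\bi(H)\le\cl(\widehat H)-1$. Conversely, the
vertices of any biclique of~$H$ form a clique of~$\widehat H$. Adding
$X\cup\{x^*\}$ and $Y\cup\{y^*\}$ therefore turns a $k$-cover of~$H$ into a
$(k+1)$-cover of~$\widehat H$.
\end{proof}

\section{NP-hardness}
\label{sec:np}

We reduce from the following restriction of planar satisfiability, which
Dahlhaus et al.~\cite{dahlhaus} proved NP-complete. The input is a CNF
formula~$\varphi$ whose variable--clause incidence graph is planar. Every
clause contains two or three distinct variables. Every variable occurs exactly
three times, with one of its literals occurring once and the other twice.

\subsection{Splitting into Bicliques}

We use the three bipartite gadgets of Figure~\ref{fig:gadgets}. Each has some
half-edges, called \emph{stubs}, which will later be joined to other gadgets.
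The gadget vertex incident with a stub is its \emph{port}.

\begin{itemize}
\item A \emph{link} consists of a vertex~$m$, a leaf~$\ell$ adjacent to~$m$,
and two stubs at~$m$.
\item A \emph{fork} consists of a $4$-cycle $v\,u_1\,w\,u_2$, a leaf~$\ell$
adjacent to~$v$, and one stub at each of $v,u_1,u_2$.
\item A \emph{gate} has a vertex~$z$ and vertices $a_i,b_i,d_i,o_i$ for
$i=1,2,3$, with indices taken modulo~3. Its edges are
\[
za_i,\qquad a_ib_i,\qquad a_ib_{i+1},\qquad a_io_i,\qquad o_id_i,\qquad
d_ib_{i+1},
\]
and it has one stub at each~$o_i$. One side of its bipartition consists
of~$z$, the~$b_i$ and the~$o_i$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[every node/.style={inner sep=1.5pt,font=\small}]
\begin{scope}
  \node (m) at (0,0) {$m$}; \node (l) at (0,1) {$\ell$};
  \draw (m)--(l); \draw[dashed] (-0.9,0)--(m)--(0.9,0);
  \node at (0,-2.3) {(a)};
\end{scope}
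\begin{scope}[xshift=3.8cm]
  \node (v) at (0,0.9) {$v$}; \node (w) at (0,-0.9) {$w$};
  \node (u1) at (-0.9,0) {$u_1$}; \node (u2) at (0.9,0) {$u_2$};
  \node (k) at (1,1.3) {$\ell$};
  \draw (v)--(u1)--(w)--(u2)--(v)--(k);
  \draw[dashed] (v)--(0,1.8) (u1)--(-1.8,0) (u2)--(1.8,0);
  \node at (0,-2.3) {(b)};
\end{scope}
\begin{scope}[xshift=9.2cm]
  \node (z) at (0,0) {$z$};
  \foreach \i/\t in {1/90,2/210,3/330}{
    \node (a\i) at (\t:0.9) {$a_\i$};
    \node (b\i) at (\t-60:0.9) {$b_\i$};
    \node (o\i) at (\t:1.8) {$o_\i$};
    \node (d\i) at (\t+60:1.8) {$d_\i$};
    \draw[dashed] (o\i)--(\t:2.5);}
  \foreach \i/\j in {1/2,2/3,3/1}{
    \draw (z)--(a\i)--(b\i) (a\i)--(b\j) (a\i)--(o\i)--(d\i)--(b\j);}
  \node at (0,-2.3) {(c)};
\end{scope}
\end{tikzpicture}
\caption{(a) A link, (b) a fork, and (c) a gate. Stubs are dashed.}
\label{fig:gadgets}
\end{figure}

Call a stub \emph{loaded} if it loads its port. The next lemma says that each
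gadget limits which of its stubs can be loaded together.

\begin{lemma}\label{lem:gadgets}
Suppose that a bipartite graph contains one of the gadgets, and that the only
further edges at the gadget's vertices are its stubs. In every $2$-cover by
bicliques, the following hold.
\begin{enumerate}
\item[(a)] The two stubs of a link are not both loaded.
\item[(b)] If the stub at~$v$ of a fork is loaded, then its other two stubs
are not.
\item[(c)] The three stubs of a gate are not all loaded.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~(a) follows from Lemma~\ref{lem:load}(b), since $m$ has degree three.

For~(b), Lemma~\ref{lem:load}(c) shows that $v\ell$, $vu_1$ and $vu_2$ lie in
one biclique. As $\ell$ is a leaf, this biclique is a star centered at~$v$.
Hence $vu_i$ loads~$u_i$. Since $u_i$ has degree three, no other edge
loads it.

For~(c), suppose that all three stubs are loaded. By Lemma~\ref{lem:load}(c),
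some biclique of the cover contains both $o_ia_i$ and $o_id_i$. The neighbors
of~$d_i$ are $o_i$ and~$b_{i+1}$, so this biclique contains neither $z$
nor~$b_i$. The other biclique~$B_i$ at~$a_i$ must therefore contain both
$a_iz$ and $a_ib_i$. Now $b_i\in B_i$ and $a_{i+1}\in B_{i+1}$ are nonadjacent
vertices on opposite sides, so $B_i\ne B_{i+1}$. Thus $B_1,B_2,B_3$ are three
different bicliques containing~$z$, a contradiction.
\end{proof}

To construct covers, we give each gadget a \emph{state}, which is a list of
bicliques covering its edges. A state either \emph{sends} a stub, by including
it in a star centered at its port, or \emph{accepts} it, by leaving it
uncovered. Below, $p^+$ denotes the far end of the sent stub at a port~$p$.

\begin{itemize}
\item A link has two states. Each sends one stub, accepts the other, and
consists of the star $\{m\}\times\{\ell,m^+\}$.
\item The first state of a fork accepts the stub at~$v$ and sends the other
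two:
\[
\{v\}\times\{\ell,u_1,u_2\},\qquad \{u_1\}\times\{w,u_1^+\},\qquad
\{u_2\}\times\{w,u_2^+\}.
\]
The second sends the stub at~$v$ and accepts the other two:
\[
\{v,w\}\times\{u_1,u_2\},\qquad \{v\}\times\{\ell,v^+\}.
\]
\item A gate has three states, obtained from one another by rotating the
indices. The following one sends the stub at~$o_1$ and accepts the other two:
\begin{gather*}
\{z,b_2\}\times\{a_1,a_2\},\qquad \{z,b_3\}\times\{a_3\},\qquad
\{b_1,o_1\}\times\{a_1\},\qquad \{b_2\}\times\{d_1\},\\
\{o_2,b_3\}\times\{a_2,d_2\},\qquad \{o_3,b_1\}\times\{a_3,d_3\},\qquad
\{o_1\}\times\{d_1,o_1^+\}.
\end{gather*}
\end{itemize}

In every state, each gadget vertex lies in at most two listed bicliques. A
port with an accepted stub has only one such stub and lies in only one listed
biclique. It therefore has a \emph{spare copy} for that stub.

We now build a graph~$H_\varphi$. Each variable gets a fork. Its stub at~$v$
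stands for the literal that occurs once, and its stubs at $u_1,u_2$ stand for
the two occurrences of the other literal. Each clause of size two gets a link,
and each clause of size three gets a gate, with one stub for each literal. For
an occurrence represented at $u_1$ or~$u_2$, we join the variable stub and the
clause stub into one edge. For an occurrence represented at~$v$, we take a new
link and join its two stubs to the variable stub and the clause stub,
respectively. The edges formed by joining stubs are called \emph{connectors}.

The graph~$H_\varphi$ has maximum degree four. It is bipartite: put the clause
ports and the ports~$v$ on one side, and the ports $u_1,u_2$ and the ports of
the inserted links on the other. It is planar, because each gadget has a plane
drawing with its at most three stubs in the outer face, and reflection
realizes either cyclic order. Finally, no connector lies on a $4$-cycle.
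Indeed, contracting the gadgets gives a subdivision of the incidence graph
of~$\varphi$, which is simple and bipartite. A cycle through a connector
therefore uses at least four connectors and passes through a fork. It also
uses an edge of that fork, since the ports of a fork are distinct.

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then the gadgets can be given states so that
every connector is accepted at one or both of its ends. Consequently,
$\bi(H_\varphi)\le2$.
\end{lemma}
\begin{proof}
Fix a satisfying assignment. Give each fork the state that accepts the stubs
of the true literal and sends those of the false literal. Let each clause
gadget send the stub of one true literal and accept its other stubs. For each
occurrence, at least one of the fork and the clause gadget now accepts. If the
occurrence has an inserted link, let that link send toward an accepting side
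and accept on the other side.

Take all bicliques of all these states. If a connector is sent at one end,
then the star containing it uses the spare copy at the other end. If it is
accepted at both ends, add it as a single-edge biclique, using both spare
copies. This gives a $2$-cover.
\end{proof}

\begin{lemma}\label{lem:sound}
Suppose that some stubs are declared loaded, so that every gadget obeys the
conclusions of Lemma~\ref{lem:gadgets} and every connector has at least one
loaded stub. Then $\varphi$ is satisfiable. In particular, this is the case
if $\bi(H_\varphi)\le2$.
\end{lemma}
\begin{proof}
Make a literal true if one of its stubs in the fork is loaded. By
Lemma~\ref{lem:gadgets}(b), this never makes two opposite literals true. Set
the remaining variables arbitrarily.

Every clause gadget has a stub that is not loaded, so the other stub of that
connector is loaded. If it belongs to a fork, then the corresponding literal
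of the clause is true. Otherwise it belongs to an inserted link. The second
stub of that link is then not loaded, so the fork stub joined to it is loaded,
and again the literal is true.

For the last assertion, take the loaded stubs of a $2$-cover, and apply
Lemmas~\ref{lem:load}(a) and~\ref{lem:gadgets}.
\end{proof}

Lemmas~\ref{lem:complete} and~\ref{lem:sound} settle the case $k=2$ of the
following theorem, and Lemma~\ref{lem:anchor} extends it to larger~$k$.

\begin{theorem}\label{thm:bicluster}
For every fixed $k\ge2$, it is NP-complete to decide whether a bipartite
graph~$H$ satisfies $\bi(H)\le k$. For $k=2$, this holds even if $H$ is planar
and has maximum degree four.
\end{theorem}

\subsection{Splitting into Cliques}

By Lemma~\ref{lem:cover} and Corollary~\ref{cor:hat}, we have
$\widehat H\in L_{k+1}$ if and only if $\bi(H)\le k$.
Theorem~\ref{thm:bicluster} therefore gives our main result.

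\begin{theorem}\label{thm:cluster}
It is NP-complete to decide whether a graph is the line graph of a $3$-uniform
hypergraph. More generally, recognizing~$L_k$ is NP-complete for every fixed
$k\ge3$, even for co-bipartite graphs.
\end{theorem}

\begin{corollary}
Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates
$\cl$ within a factor smaller than $4/3$, or $\bi$ within a factor smaller
than $3/2$.
\end{corollary}

The graph $\widehat{H_\varphi}$ contains two large cliques. To bound the
degree, we complete the two sides of each gadget separately, and we replace
each connector by a wheel that passes the load from one gadget to the next.

We construct a graph~$G_\varphi$ as follows. Start with the disjoint gadgets
of~$H_\varphi$, without the connectors. Each gadget has two \emph{groups},
which initially are the two sides of its bipartition. For each connector~$pp'$
of~$H_\varphi$, add a wheel with hub~$h$ and rim cycle $r_1r_2\cdots r_6$,
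together with the edges $pr_1$ and $p'r_4$. Assign its rim vertices to groups:
\begin{itemize}
\item $r_2$ joins the group of~$p$, and $r_1,r_6$ join the other group of
$p$'s gadget;
\item $r_5$ joins the group of~$p'$, and $r_4,r_3$ join the other group of
$p'$'s gadget.
\end{itemize}
Adding three to the rim indices exchanges the roles of $p$ and~$p'$, so the
construction is symmetric. Finally, make every group a clique, and give it a
new \emph{apex} adjacent to exactly the vertices of that group. Hubs belong to
no group. Note that the rim of each wheel remains an induced $6$-cycle. We
regard $pr_1$ and $p'r_4$ as the stubs at $p$ and~$p'$.

\begin{lemma}\label{lem:wheelcomplete}
If $\varphi$ is satisfiable, then $\cl(G_\varphi)\le3$.
\end{lemma}
\begin{proof}
Choose states as in Lemma~\ref{lem:complete}. Each side of a listed biclique
lies in one group, where the far end of a stub now means its rim vertex. Hence
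each listed biclique spans a clique of~$G_\varphi$. Take these cliques, and
take each group together with its apex.

Consider a connector~$pp'$. By symmetry, we may assume that its stub at~$p'$
is accepted. Add the cliques
\[
\{p',r_4,r_5\},\qquad \{h,r_1,r_2\},\qquad \{h,r_3,r_4\},\qquad
\{h,r_5,r_6\},\qquad \{r_2,r_3\}.
\]
If the stub at~$p$ is also accepted, add $\{p,r_1\}$ as well. The edge
$r_6r_1$ lies within a group, so all edges are now covered.

The hub lies in three cliques. Each rim vertex lies in its group clique, in
one clique with the hub, and in at most one more. Each gadget vertex lies in
its group clique and in at most two more, because the added cliques use only
spare copies. Each apex lies in one clique.
\end{proof}

\begin{lemma}\label{lem:wheelsound}
If $\cl(G_\varphi)\le3$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
Take a $3$-cover by cliques. For each gadget, Lemma~\ref{lem:restrict} gives a
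$2$-cover of the bipartite graph between its two groups. In this bipartite
graph, the edges at gadget vertices are exactly the gadget's edges and its
stubs. Hence Lemma~\ref{lem:gadgets} applies, with loads defined by this
$2$-cover. By Lemma~\ref{lem:sound}, it suffices to show that at least one of
$pr_1$ and $p'r_4$ is loaded in every wheel.

Suppose that $pr_1$ does not load~$p$. Then a clique~$C$ of the cover that
contains $pr_1$ also contains a vertex $y\ne r_1$ of the group of~$r_1$. The
only neighbor of~$r_2$ in that group is~$r_1$, so $r_2\notin C$. Also
$h\notin C$, since $h$ is not adjacent to~$p$. A second clique contains $r_1$
and the apex of its group, and hence none of $p$, $r_2$ and~$h$. The third
clique at~$r_1$ must therefore contain both $r_2$ and~$h$.

If $p'r_4$ does not load~$p'$ either, then by symmetry another clique contains
$h$, $r_4$ and~$r_5$. Since the rim is an induced $6$-cycle, these two cliques
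at~$h$ are $\{h,r_1,r_2\}$ and $\{h,r_4,r_5\}$. The edges $hr_3$ and $hr_6$
require two further cliques, because $r_3$ and~$r_6$ are nonadjacent. Thus $h$
lies in four cliques, a contradiction.
\end{proof}

\begin{theorem}\label{thm:degree}
Recognizing line graphs of $3$-uniform hypergraphs is NP-complete for graphs
of maximum degree~$16$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:wheelcomplete} and~\ref{lem:wheelsound}, only the degree
bound remains. The groups of a link have 3 and~5 vertices, those of a fork
have 7 and~7, and those of a gate have 10 and~12. A vertex in a group thus has
at most~12 neighbors in that group and its apex. It has at most four other
neighbors. An apex has degree at most~12, and a hub has degree~6.
\end{proof}

\section{Tractability for Maximum Degree Three}
\label{sec:cubic}

We now show that the degree bound in Theorem~\ref{thm:bicluster} cannot be
lowered. The reason is that, in maximum degree three, a vertex on a $4$-cycle
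can always be left with a spare copy for an edge that lies on no $4$-cycle.

\begin{lemma}\label{lem:squares}
Let $H$ be a bipartite graph of maximum degree at most three, and let $H'$ be
the subgraph formed by the edges that lie on $4$-cycles. Then $H'$ has a cover
by bicliques in which each vertex~$v$ lies in at most $\deg_{H'}(v)-1$
members.
\end{lemma}
\begin{proof}
We treat each component of~$H'$ separately. First try all of its maximal
bicliques that have at least two vertices on each side. These cover the
component. Such a biclique through~$v$ is determined by its side opposite
to~$v$, which is a set of at least two neighbors of~$v$. A vertex of degree
two therefore lies in only one of them.

Suppose that a vertex~$v$ with neighbors $a_1,a_2,a_3$ lies in at least three.
Then at least two pairs of these neighbors occur as sides. By maximality, each
such pair has a common neighbor that is not adjacent to the third vertex. The
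side $\{a_1,a_2,a_3\}$ cannot also occur, since the vertex shared by two of
the pairs would then have degree at least four. Hence all three pairs occur,
and there are vertices $b_1,b_2,b_3$ with $b_i$ adjacent to~$a_j$ exactly when
$i\ne j$.

The vertices $v,a_1,a_2,a_3$ have no further neighbors. A $4$-cycle through a
further edge~$b_ir$ must pass through some~$a_j$ and then through another
vertex~$b_{i'}$. Thus $r$ is adjacent to at least two of $b_1,b_2,b_3$, and
there is at most one such~$r$. Likewise, a $4$-cycle through a further edge
at~$r$ must use an edge $b_ia_j$, so that this further edge ends in
$\{b_1,b_2,b_3\}$. The component therefore consists of $v$, the~$a_i$,
the~$b_i$, and possibly~$r$.

If $r$ does not exist, cover the component by
\[
\{v,b_1\}\times\{a_2,a_3\},\qquad \{v,b_2\}\times\{a_1,a_3\},\qquad
\{b_3\}\times\{a_1,a_2\}.
\]
Otherwise we may assume that $r$ is adjacent to $b_1$ and~$b_2$. Use
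$\{v,b_3\}\times\{a_1,a_2\}$ and $\{b_1,b_2\}\times\{a_3,r\}$, together with
the single edges $va_3$, $b_1a_2$, $b_2a_1$ and, if present, $b_3r$. Both
covers satisfy the required bound.
\end{proof}

\begin{theorem}\label{thm:cubic}
Let $H$ be a bipartite graph of maximum degree at most three, and let $S$ be
the set of its degree-three vertices that lie on no $4$-cycle. Then
$\bi(H)\le2$ if and only if every component of $H[S]$ contains at most one
cycle. This can be tested in linear time.
\end{theorem}
\begin{proof}
In a $2$-cover, Lemma~\ref{lem:load} shows that every edge of $H[S]$ loads an
endpoint, and that every vertex of~$S$ is loaded by at most one edge. Hence no
component of $H[S]$ has more edges than vertices.

Conversely, suppose that the condition holds. Orient $H[S]$ with all indegrees
at most one. Orient the edges with exactly one endpoint in~$S$ away from~$S$,
and orient the other edges outside~$H'$ arbitrarily. Take the cover of
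Lemma~\ref{lem:squares}, and add the star of outgoing edges at each vertex
that has any.

A vertex of~$S$ lies in its own star and in at most one other. A vertex~$v$
of~$H'$ lies in at most $\deg_{H'}(v)-1$ bicliques from the lemma and in at
most $3-\deg_{H'}(v)$ stars. Every remaining vertex has degree at most two,
and so lies in at most two stars. We have obtained a $2$-cover.

Since the degree is bounded, membership in~$S$ takes constant time per vertex.
It then suffices to count the vertices and edges in each component of $H[S]$.
\end{proof}

\section{Conclusion}
\label{sec:con}

We have shown that splitting each vertex into at most three copies to obtain a
disjoint union of cliques is an NP-complete problem. Recognizing line graphs
of $k$-uniform hypergraphs is therefore polynomial for $k\le2$ and NP-complete
for every $k\ge3$. For bicliques, hardness begins at two copies.

For bipartite graphs and two copies, the biclique problem becomes hard exactly
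at maximum degree four. We do not know the corresponding threshold for~$L_3$,
and the bound of~16 is unlikely to be optimal. Our hard instances also contain
cliques on many vertices, so the complexity of recognizing the planar or the
$K_4$-free members of~$L_3$ is not settled by our proof. Finally, our
inapproximability bounds come from a gap of a single copy. It would be
interesting to know how well the two parameters can be approximated when their
values are large.

\end{document}
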